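\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
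\newcommand{\fr}{\mathfrak{r}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Theorems of Whitney and Malgrange]{The theorems of Whitney and Malgrange for non-commutative $C^\infty$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated left Noetherian real algebra and $\wh A$ its envelope with respect to the class of Banach algebras of polynomial growth. We prove Whitney's spectral theorem for $\wh A$: every closed left ideal is determined by finite-dimensional triangular representations. We then show that Malgrange's flatness and closedness theorems hold for $A\to\wh A$ if and only if every finitely generated essential extension of a one-dimensional $A$-module is triangular. In this case we obtain a general formula for $\wh A$ and, under a standard finiteness assumption, show that $A\to\wh A$ is a localization in the sense of Taylor. This applies to triangular Lie algebras, quantum matrices and the quantum groups $SL_q(n,\R)$. Finally, for every $A$ as above we construct a sheaf of non-commutative $C^\infty$-functions whose algebra of global sections is~$\wh A$.
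\end{abstract}

\maketitle

Two classical results control the passage from polynomials to smooth functions. By Whitney's spectral theorem \cite{Wh48}, a closed ideal of $C^\infty(\R^k)$ is determined by its Taylor expansions at points. By Malgrange's theorem \cite{Ma66}, $C^\infty(\R^k)$ is flat over the polynomials, and submodules generated by polynomials are closed.

In \cite{ArEnv} Aristov extended this passage to non-commutative algebras. He assigned to a real algebra $A$ its envelope $\wh A$ with respect to the class $\PG$ of Banach algebras of polynomial growth; for $A=\R[x_1,\dots,x_k]$ it is $C^\infty(\R^k)$. The envelope has been computed for universal enveloping algebras, the quantum plane, the quantum group $SL_q(2,\R)$ and free algebras \cite{ArOld,ArEnv,ArFin}. Each computation uses a family of triangular representations constructed for the algebra at hand. Here we study the two classical theorems for an \emph{arbitrary} finitely generated left Noetherian algebra~$A$. A module is called \emph{triangular} if it is finite dimensional and all its composition factors are one-dimensional.

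Our first main result, Theorem~\ref{Whit}, asserts that the spectral theorem always holds: every closed submodule of $\wh A^{\,m}$ is an intersection of closed submodules with triangular quotients. In particular, $\wh A$ is exactly the algebra of restrictions of free $C^\infty$-functions to the triangular representations of~$A$. For free algebras the spectral theorem is false (Example~\ref{free}), so the Noetherian assumption cannot be omitted.

The second main result, Theorem~\ref{Malg}, determines when Malgrange's theorem holds. The necessary and sufficient condition is purely algebraic: every finitely generated essential extension of a one-dimensional module is triangular. Under this condition the envelope is given by a general formula. If $I$ is the commutator ideal of $A$ and $k$ is the number of generators, then
$$
\wh A\cong\varprojlim \wh A/\wh AI^s,\qquad
\wh AI^s/\wh AI^{s+1}\cong C^\infty(\R^k)\otimes_{\R[\lambda_1,\dots,\lambda_k]}I^s/I^{s+1}.
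$$
If, in addition, $A$ has a resolution by finitely generated free bimodules, then $A\to\wh A$ is a localization in the sense of Taylor \cite{Ta72} (Theorem~\ref{local}). This is the property on which his approach to functional calculus rests. The condition holds for $U(\fg)$ exactly when $\fg$ is triangular. It also holds for quantum matrices and for $SL_q(n,\R)$, whose envelope we compute for all~$n$.

The third result, Theorem~\ref{sheaf}, provides a structure sheaf for every finitely generated left Noetherian algebra. Sheaves of this kind were constructed for nilpotent Lie algebras in \cite{ArOld} and for the two-dimensional non-abelian Lie algebra in \cite{Ar22}, where the case of a general triangular Lie algebra was left open.

The main obstacle is the lack of central elements. For algebras finite over their centres one can apply the commutative theorems, as Kazhdan and Solleveld do in their comparison of algebraic and smooth Hochschild homology \cite{KS22}. But already for the enveloping algebra of the two-dimensional non-abelian Lie algebra the centre of $A/I^2$ is~$\R$. We overcome this by using the ordered functional calculus in which the list of generators is \emph{repeated many times}. It turns out that this calculus retracts an algebra finite over its centre onto $A/I^n$ (Theorem~\ref{retr}). The retraction extends to the envelopes and allows us to transfer commutative analysis to~$\wh A$.

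The existence of an embedding of $A/I^n$ into an algebra finite over its centre, without a retraction, follows from Anan'in's theorem on Noetherian PI-algebras \cite{An92}. Adjoining central variables to make generators integral is also a familiar device in PI-theory. Our elementary arguments with essential extensions, normal elements and links are standard in Noetherian ring theory; cf.~\cite{GW}. In the holomorphic setting, the localization property has been proved for particular classes of algebras, for example, by Dosi \cite{Do10,Do25} and Aristov \cite{ArHE}.

Preliminaries are collected in \S\,\ref{s:env} and the retraction is constructed in \S\,\ref{s:retr}. The theorems of Whitney and Malgrange are treated in \S\,\ref{s:Whit} and \S\,\ref{s:Malg}, examples in \S\,\ref{s:ex} and sheaves in \S\,\ref{s:sh}.

\tableofcontents

\section{Envelopes of algebras and modules}\label{s:env}

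Algebras are unital and, unless stated otherwise, real. Modules are left modules, and `Noetherian' means `left Noetherian'. A module is \emph{finite} over a ring if it is finitely generated over it. The algebra of real upper triangular matrices of order $p$ is denoted by $\mathrm T_p$.

Throughout, $A$ (or $R$) is an algebra with generators $x_1,\dots,x_k$ and $I$ is its two-sided ideal generated by commutators. Put
$$
S:=\R[\lambda_1,\dots,\lambda_k],\qquad G_s:=I^s/I^{s+1}\quad(s\ge0).
$$
A module annihilated by $I$ is regarded as an $S$-module via $\lambda_l\mapsto x_l$. A character $\chi$ is identified with the point $(\chi(x_1),\dots,\chi(x_k))$. We also use auxiliary central variables $t=(t_1,\dots,t_N)$ and put
$$
C:=\R[t_1,\dots,t_N],\qquad \cE:=C^\infty(\R^N),\qquad A[t]:=C\otimes A .
$$
The maximal ideal of $C$ corresponding to $a\in\R^N$ is denoted by $\fm_a$.

\subsection*{Known results}
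An element $b$ of a real Banach algebra is of \emph{polynomial growth} if $\|e^{isb}\|$ is bounded by a polynomial in $|s|$, $s\in\R$. The class $\PG$ consists of the Banach algebras in which every element has this property.

\begin{thm}\label{known}
\emph{(A)}~\cite[\S\,2]{ArOld} The class $\PG$ is closed under finite products, closed subalgebras and quotients. It contains $\mathrm T_p$ and $C^r(\Pi)$ for every compact cube~$\Pi$. If $B\in\PG$, then $B/\Rad B$ is commutative and $\Rad B$ is nilpotent.

\emph{(B)}~\cite[Theorem 1.5.19]{LN00} An element $b$ is of polynomial growth if and only if its spectrum is real and there are $K,\gamma>0$ such that $\|(b-z)^{-1}\|\le K|\operatorname{Im}z|^{-\gamma}$ for $0<|\operatorname{Im}z|\le1$.

\emph{(C)}~\cite[Theorems 3.1, 3.2]{ArOld} If $b_1,\dots,b_N$ are elements of polynomial growth in a Banach algebra $B$, then $t^\alpha\mapsto b_1^{\alpha_1}\cdots b_N^{\alpha_N}$ extends to a continuous linear map $\cE\to B$, the ordered calculus. It is a homomorphism when the elements commute.
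\end{thm}

In particular, for $B\in\PG$ the radical is the common kernel of the real characters of~$B$. We also need three results of classical analysis.

\begin{thm}\label{class}
\emph{(A)}~\emph{(Whitney; see \cite[Chapitre V]{Tou72})} If $L$ is a closed submodule of $\cE^m$, then $L=\bigcap(L+\fm_a^s\cE^m)$, where $a$ runs over $\R^N$ and $s$ over~$\mathbb N$. All terms of this intersection are closed and have finite codimension.

\emph{(B)}~\emph{(Malgrange; see \cite[Chapter VI]{Ma66}, \cite[Chapitre VI]{Tou72}, \cite{KS22})} The ring $\cE$ is flat over $C$ and every submodule of $\cE^m$ generated by elements of $C^m$ is closed. Hence $\cE\otimes_CW$ is a Fr\'echet space for every finite $C$-module $W$, and an inclusion $W'\subset W$ induces a topologically injective map.

\emph{(C)}~\emph{(Mather \cite{Mat68})} If $Q\in C[z]$ is monic, then the natural map $\cE[z]/(Q)\to C^\infty(\R^{N+1})/(Q)$ is surjective.
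\end{thm}

\subsection*{The canonical topology}
We endow $A$ with the \emph{canonical topology}, given by the seminorms $\|\varphi(\cdot)\|$, where $\varphi\colon A\to B$ is a homomorphism and $B\in\PG$. This family is directed and we may assume that each $\varphi$ has dense range. The envelope $\wh A$ is the Hausdorff completion of $A$ \cite[Proposition 1.4]{ArEnv}. By Theorem~\ref{known}, $\wh C=\cE$.

\begin{lm}\label{crit}
A homomorphism $\varphi$ from $A$ to a Banach algebra $B$ is continuous if and only if $\varphi(I^n)=0$ for some $n$ and $\varphi(x_1),\dots,\varphi(x_k)$ are of polynomial growth.
\end{lm}
\begin{proof}
A continuous homomorphism factors through an algebra in $\PG$, so the necessity follows from Theorem~\ref{known}(A).

For the sufficiency we may assume that $\varphi$ has dense range. Let $J$ be the closure of $\varphi(I)$. Then $J^n=0$ and $B/J$ is commutative. The functional calculus of the images of $x_1,\dots,x_k$ gives a continuous homomorphism $\theta\colon C^r(\Pi)\to B/J$ for some $r$ and some cube $\Pi\subset\R^k$. Put
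$$
B_1:=\{(b,f)\in B\times C^r(\Pi):\ b+J=\theta(f)\}.
$$
The projection $B_1\to C^r(\Pi)$ is surjective and has nilpotent kernel. Hence each $c\in B_1$ has real spectrum. For $0<|\operatorname{Im}z|\le1$, the inverse of the image of $c-z$ has a lift $v$ with $\|v\|\le K|\operatorname{Im}z|^{-\gamma}$, where $K$ and $\gamma$ do not depend on~$z$. Then $u:=1-(c-z)v$ satisfies $u^n=0$ and
$$
(c-z)^{-1}=v(1+u+\dots+u^{n-1}).
$$
This gives the estimate in Theorem~\ref{known}(B) for $|z|\le\|c\|+1$; for other $z$ it is trivial. So $B_1\in\PG$. The quotient of $B_1$ by the kernel of $B_1\to B$ is also in $\PG$. It maps injectively to $B$ and its image contains all $\varphi(x_l)$. Thus $\varphi$ factors through it.
\end{proof}

The next statement can also be extracted from \cite{ArFin}.

\begin{co}\label{Fre}
$\wh A$ is a Fr\'echet algebra and $\wh{A[t]}\cong\cE\ptn\wh A$.
\end{co}
\begin{proof}
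For $j\in\mathbb N$ consider all homomorphisms $\varphi$ from $A$ to Banach algebras such that $\varphi(I^j)=0$, $\|\varphi(x_l)\|\le j$ and $\|e^{is\varphi(x_l)}\|\le j(1+|s|)^j$ for all $l$ and~$s$. The supremum of the seminorms $\|\varphi(\cdot)\|$ comes from a homomorphism to a bounded product of Banach algebras and is continuous by Lemma~\ref{crit}. These countably many suprema determine the topology.

For $A\to B\in\PG$ the homomorphism $A[t]\to C^r(\Pi)\ptn B$ is continuous by Lemma~\ref{crit}. Conversely, a homomorphism from $A[t]$ to an algebra in $\PG$ extends to $\cE\ptn\wh A$, because its restrictions to $C$ and $A$ extend to $\cE$ and~$\wh A$.
\end{proof}

A finite module $M=A^m/Z$ is endowed with the quotient topology, which is also called canonical. It does not depend on the presentation. The Hausdorff completion
$$
\wh M=\wh A^{\,m}\big/\,\overline{\wh AZ}
$$
is the \emph{envelope} of $M$. The topology of $M$ is determined by the \emph{standard seminorms}, i.e., those induced by the maps $M\to B^m/\overline{\varphi(Z)}$, where $\varphi\colon A\to B\in\PG$ has dense range. We use the following facts without further reference.

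--- If $A\to A'$ is a homomorphism, then every $A$-linear map from a finite $A$-module to a finite $A'$-module is continuous.

--- If $M$ is a module over $A/J$, then its canonical topologies over $A$ and $A/J$ coincide, since $\PG$ is closed under quotients.

--- If $IM=0$, then $\wh M=C^\infty(\R^k)\otimes_SM$ by the previous fact and Theorem~\ref{class}(B).

--- A triangular module $V$ is an $\wh A$-module and $\wh V=V$, since $\mathrm T_p\in\PG$. Conversely, every finite-dimensional Hausdorff quotient $V$ of $\wh A^{\,m}$ is triangular. Indeed, by Lemma~\ref{crit}, $I$ acts nilpotently and the $x_l$ act on each $I^sV/I^{s+1}V$ as commuting operators with real spectra.

\section{Retracts of algebras finite over the centre}\label{s:retr}

The following algebraic result is the basis of the paper.

\begin{thm}\label{retr}
Let $R$ be a finitely generated Noetherian algebra with $I^n=0$. Then there is $d\in\mathbb N$ with the following property. Put $N:=dk$ and let $(y_1,\dots,y_N)$ be the list $(x_1,\dots,x_k)$ repeated $d$ times. Then the linear map
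$$
\mu\colon R[t]\to R,\qquad t^\alpha\otimes a\mapsto y_1^{\alpha_1}\cdots y_N^{\alpha_N}\,a,
$$
vanishes on a two-sided ideal $\mathfrak N$ such that $D:=R[t]/\mathfrak N$ is finite over~$C$.
\end{thm}

Thus $R$ embeds in $D$ and $\mu\colon D\to R$ is a retraction of right $R$-modules. For the proof we need two lemmas, which are used again in \S\,\ref{s:Malg}.

\subsection*{Essential extensions}
In this subsection the ground field $\K$ is $\R$ or $\CC$, and characters are $\K$-valued. Recall that a submodule is \emph{essential} if it meets every non-zero submodule non-trivially.

\begin{df}
A finitely generated Noetherian algebra is \emph{stable} if every finite module with a one-dimensional essential submodule is triangular.
\end{df}

\begin{lm}\label{ess}
Let $R$ be a finitely generated Noetherian algebra with $I^n=0$, $W$ a finite module and $W'$ an essential submodule with $IW'=0$. Put $W_s:=\{w\in W: I^sw=0\}$.

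\emph{(A)}~Every element of $\Ann W'$ acts nilpotently on $W_1$.

\emph{(B)}~The map $w\mapsto(g\mapsto gw)$ embeds $W_{s+1}/W_s$ in the module $\Hom_R(G_s,W_1)$, on which $R$ acts by $(a\phi)(g)=\phi(ga)$.

\emph{(C)}~If $W'$ is finite over a finitely generated central subalgebra of $R$, then so is~$W$.
\end{lm}
\begin{proof}
(A)~An element $a\in\Ann W'$ acts as an endomorphism of the Noetherian module $W_1$. For large $j$ the kernel and the image of $a^j$ intersect trivially. The kernel contains $W'$, so the image is zero.

Part~(B) is immediate from the definitions.

(C)~Denote the subalgebra by $C_0$. The commutative algebra $R/\Ann W'$ embeds in a finite power of $W'$ and so is finite over $C_0$. By~(A), a power of $\Ann W'$ annihilates $W_1$. Hence $W_1$ is finite over $C_0$. Since $G_s$ is a finite left module, $W_{s+1}/W_s$ embeds $C_0$-linearly in a finite power of $W_1$ by~(B). Finally, $W=W_n$.
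\end{proof}

\begin{lm}\label{bdd}
Let $A$ be stable and let $M'\subset M$ be finite modules with $I^nM'=0$. Suppose that, whenever $\fp\supset I$ is a prime ideal and $A/\fp$ embeds in $M'$, the characters of $A/\fp$ separate its elements. Then there is $d$ such that the triangular quotients of $M$ of dimension at most $d$ separate the elements of~$M'$.
\end{lm}
\begin{proof}
Every non-zero submodule of $M'$ contains a non-zero submodule annihilated by $I$ and hence a copy of some $A/\fp$. Since $M'$ is Noetherian, it has an essential submodule $L=A/\fp_1\oplus\dots\oplus A/\fp_r$.

For a character $\chi$ of $A/\fp_i$ choose a submodule $Z_{i,\chi}\subset M$ maximal among those whose intersection with $L$ is the kernel of $L\to A/\fp_i\xrightarrow{\chi}\K$. Then $M/Z_{i,\chi}$ has a one-dimensional essential submodule and so is triangular. Let $X_{i,d}$ be the set of $\chi$ such that $\dim M/Z_{i,\chi}\le d$.

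We claim that $X_{i,d}$ separates the elements of $A/\fp_i$ for large~$d$. Otherwise, for every $d$ there is a non-zero $f_d\in A/\fp_i$ vanishing on $X_{i,d}$. The characters are Zariski dense, so one of them, $\chi_0$, is a regular point. In the set of characters it has a neighbourhood $Y$ that is a connected analytic manifold. By Krull's intersection theorem, $f_d$ has non-zero Taylor series at $\chi_0$. Therefore the zero set of $f_d$ is nowhere dense in $Y$. These zero sets cover $Y$, which contradicts Baire's theorem.

Take $d$ suitable for all $i$. The intersection of the $Z_{i,\chi}$ over all $i$ and $\chi\in X_{i,d}$ meets $L$ trivially. Hence it meets $M'$ trivially.
\end{proof}

We fix notation for a triangular module $V$. The set of characters of its composition factors is denoted by $\supp V$. Let $\bar A$ and $\bar I$ be the images of the algebra and its commutator ideal in $\End V$, and put $\bar G_s:=\bar I^s/\bar I^{s+1}$. The radical $\fr$ of $\bar A$ satisfies $\fr^{\dim V}=0$, and $\bar A/\fr$ is the algebra of functions on $\supp V$. We lift its minimal idempotents to orthogonal idempotents $e_\chi\in\bar A$ with sum~$1$, and put $e_\chi:=0$ for $\chi\in\K^k\setminus\supp V$.

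\subsection*{Construction of the retraction}

\begin{proof}[Proof of Theorem~\ref{retr}]
Every finite-dimensional module over the complexification $R_\CC$ is triangular, since $I$ is nilpotent. So $R_\CC$ is stable by Lemma~\ref{ess}(C). By the Nullstellensatz, Lemma~\ref{bdd} applies to $M'=M=R_\CC$. Thus there is $d$ such that an element of $R$ is zero whenever it annihilates all complex triangular modules of dimension at most~$d$.

Right multiplication by $x_i$ is an endomorphism $\rho_i$ of the finite left $S$-module $G_s$. By the Cayley--Hamilton theorem, there is a polynomial $P(\lambda,z)\in S[z]$, monic in $z$, such that $P(\lambda,\rho_i)=0$ on $G_s$ for all $i$ and all $s<n$. Split $t$ into $d$ consecutive blocks $t^{(1)},\dots,t^{(d)}$ of length $k$ and put
$$
Q(t,z):=\prod_{b=1}^d P(t^{(b)},z)^d .
$$
Let $\mathfrak N$ be the two-sided ideal generated by $Q(t,x_1),\dots,Q(t,x_k)$. The images of the ideals $C\otimes I^s$ form a finite filtration of $D$. Its quotients are finite $C\otimes S$-modules annihilated by the monic polynomials $Q(t,\lambda_i)$. Hence $D$ is finite over~$C$.

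Since $\mu$ is a map of right $R$-modules, it remains to prove that
$$
T:=\mu\bigl((f\otimes a)\,Q(t,x_i)\bigr)=0\qquad(f\in C,\ a\in R).
$$
It suffices to do this in the image $\bar R$ of $R_\CC$ in $\End V$, where $V$ is triangular and $\dim V\le d$. In particular, $\fr^d=0$. For $y\in\bar R$ and $w\in\CC$ let $\pi_y(w)\in\bar R$ be the spectral idempotent of $y$ at~$w$. Note that $(y-w)\pi_y(w)\in\fr$.

We first show that, for $\chi\in\CC^k$ and $w\in\CC$,
\begin{equation}\label{orth}
P(\chi,w)\ne0\quad\Longrightarrow\quad e_\chi\bar R\,\pi_{x_i}(w)=0 .
\end{equation}
The left action on $\bar G_s$ is commutative. So the subspace $e_\chi\bar G_s\pi_{x_i}(w)$ is invariant under the commuting operators $\lambda_1,\dots,\lambda_k,\rho_i$, and $\lambda_l-\chi_l$ and $\rho_i-w$ are nilpotent on it. Thus $P(\lambda,\rho_i)$ is both zero and invertible on this subspace. Hence the subspace is zero for every $s$, and \eqref{orth} follows.

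Put $g(t,z):=f(t)Q(t,z)$. The element $T$ is obtained from $g$ by the linear substitution $t^\alpha z^j\mapsto y_1^{\alpha_1}\cdots y_N^{\alpha_N}a\,x_i^j$. Inserting the spectral decompositions of $y_1,\dots,y_N,x_i$ and using Taylor's formula, we get
$$
T=\sum_{c,w}\sum_{\beta,j}\frac{\partial_t^\beta\partial_z^jg(c,w)}{\beta!\,j!}\,
\Bigl(\prod_{\nu=1}^N(y_\nu-c_\nu)^{\beta_\nu}\pi_{y_\nu}(c_\nu)\Bigr)\,a\,(x_i-w)^j\pi_{x_i}(w).
$$
Here $(c,w)$ runs over a finite subset of $\CC^N\times\CC$ and the product is taken in increasing order of~$\nu$. We claim that every term vanishes.

Suppose first that $P(c^{(b)},w)=0$ for some $b$. Then $g$ vanishes at $(c,w)$ to order at least $d$, so the coefficient is zero when $|\beta|+j<d$. When $|\beta|+j\ge d$, the term belongs to $\fr^d=0$.

Suppose now that $P(c^{(b)},w)\ne0$ for all $b$. Modulo $\fr$, the product of the $k$ factors in the $b$th block equals either $e_{c^{(b)}}$ or~$0$. Since there are $d$ blocks and $\fr^d=0$, the product over all $\nu$ belongs to $\sum_b\bar R\,e_{c^{(b)}}\bar R$. So the term vanishes by~\eqref{orth}.
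\end{proof}

\section{The spectral theorem}\label{s:Whit}

\begin{thm}\label{Whit}
Let $A$ be a finitely generated Noetherian algebra.

\emph{(A)}~Every closed submodule of $\wh A^{\,m}$ is an intersection of closed submodules with triangular quotients.

\emph{(B)}~Every closed two-sided ideal of $\wh A$ is an intersection of kernels of continuous homomorphisms $\wh A\to\mathrm T_p$, $p\in\mathbb N$.

\emph{(C)}~The Fr\'echet space $\wh A$ is nuclear.
\end{thm}

Part~(C) also follows from the description of free $C^\infty$-functions in \cite{ArFin}; it is included for later use. For the proof we need information on envelopes of algebras finite over~$C$.

\begin{pr}\label{fin}
Let $R$ be a finitely generated algebra with nilpotent commutator ideal and let $D$ be a quotient of $R[t]$ that is finite over~$C$.

\emph{(A)}~The map $D\to\wh D$ extends to a continuous surjective homomorphism $\sigma\colon\cE\otimes_CD\to\wh D$.

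\emph{(B)}~Suppose that every homomorphism $D\to\CC$ taking real values on $t_1,\dots,t_N$ is real-valued. Then $\sigma$ is an isomorphism and $\wh W=\cE\otimes_CW$ for every finite $D$-module~$W$.
\end{pr}
\begin{proof}
(A)~The Fr\'echet space $\mathcal B:=\cE\otimes_CD$ is a quotient of some $\cE^m$, and its multiplication lifts to an $\cE$-bilinear operation on $\cE^m$. So the quotients of the $C^r(\Pi)$-seminorms are submultiplicative up to constants. Thus $\mathcal B$ is a projective limit of Banach algebras. The image of $D$ is dense in it. Define $\sigma(f\otimes a):=f(t)a$ by the functional calculus.

Let $x\in D$ and choose a monic $Q\in C[z]$ with $Q(t,x)=0$. Consider the continuous homomorphisms
$$
\rho\colon\cE[z]/(Q)\to\mathcal B,\quad z\mapsto x,\qquad\text{and}\qquad
\kappa\colon\cE[z]/(Q)\to C^\infty(\R^{N+1})/(Q).
$$
The functional calculus of the commuting elements $t_1,\dots,t_N,x$ of $\wh D$ shows that $\sigma\rho$ factors through $\kappa$. Hence $\rho(\Ker\kappa)\subset\Ker\sigma$. By Theorem~\ref{class}, $\kappa$ is a surjection of Fr\'echet spaces and so is open. We obtain a continuous homomorphism
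$$
C^\infty(\R^{N+1})\to\mathcal B/\Ker\sigma,\qquad z\mapsto x .
$$
Therefore every continuous homomorphism from $\mathcal B/\Ker\sigma$ to a Banach algebra takes $x$ to an element of polynomial growth. By Lemma~\ref{crit}, the map $D\to\mathcal B/\Ker\sigma$ extends continuously to $\wh D$. By density, the extension is right inverse to the map induced by $\sigma$. So $\sigma$ is surjective.

(B)~For $a\in\R^N$ the algebra $\mathcal B/\fm_a^s\mathcal B=D/\fm_a^sD$ is finite dimensional, has nilpotent commutator ideal, and all its complex characters are real-valued. So its elements have real spectra and hence polynomial growth. By Lemma~\ref{crit} and density, the projection $\mathcal B\to\mathcal B/\fm_a^s\mathcal B$ factors through~$\sigma$. Thus $\Ker\sigma\subset\bigcap_{a,s}\fm_a^s\mathcal B$, which is zero by Theorem~\ref{class}(A). If $W=D^m/Z$, then $\mathcal BZ=\cE Z$ is closed in $\mathcal B^m$ by Theorem~\ref{class}(B). This gives the last assertion.
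\end{proof}

\begin{proof}[Proof of Theorem~\ref{Whit}]
Suppose first that $A=R$ has nilpotent commutator ideal. Take $D$ and $\mu$ from Theorem~\ref{retr}, and let $\iota\colon\wh R\to\wh D$ be induced by $R\to D$. Let $\Phi\colon\cE\to\wh R$ be the ordered calculus of $y_1,\dots,y_N$. The continuous map
$$
\cE\ptn\wh R\to\wh R,\qquad f\otimes a\mapsto\Phi(f)a,
$$
extends $\mu$. By Corollary~\ref{Fre}, $\mu\colon R[t]\to R$ is continuous. Since $D$ carries the quotient topology, we get a continuous linear map $\mu\colon\wh D\to\wh R$ with
\begin{equation}\label{mu}
\mu(1)=1,\qquad\mu(\xi\,\iota(a))=\mu(\xi)\,a\qquad(\xi\in\wh D,\ a\in\wh R).
\end{equation}

Let $L\subset\wh R^{\,m}$ be a closed submodule and let $L'$ be the closed submodule of $\wh D^{\,m}$ generated by $\iota(L)$. By \eqref{mu}, $\mu(L')\subset L$ and hence $\iota^{-1}(L')=L$. By Proposition~\ref{fin}(A), $\wh D^{\,m}$ is a quotient of a finite free $\cE$-module by a closed submodule. So Theorem~\ref{class}(A) gives
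$$
L'=\bigcap_{a,s}\bigl(L'+\fm_a^s\wh D^{\,m}\bigr).
$$
The terms are closed and have finite codimension. They are $\wh D$-submodules because $C$ is central. Taking preimages under $\iota$, we get~(A) for~$R$. Moreover, $\iota$ is topologically injective by \eqref{mu} and $\wh D$ is nuclear. Hence $\wh R$ is nuclear.

Now let $A$ be arbitrary, $L\subset\wh A^{\,m}$ a closed submodule and $f\notin L$. There is a continuous homomorphism $\varphi\colon\wh A\to B\in\PG$ such that $\varphi(f)$ is not in the closure of $\varphi(L)$. It factors through $\wh R$, where $R=A/I^n$ for some~$n$. So the image of $f$ in $\wh R^{\,m}$ is not in the closure of the image of $L$, and (A) follows from the first case. Part~(C) holds because $\wh A$ is a topological subspace of $\prod_n\wh{A/I^n}$.

Finally, if a two-sided ideal $J$ is contained in a left ideal $L$, then $J\subset\Ann(\wh A/L)\subset L$. So (A) implies~(B).
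\end{proof}

\subsection*{A Nullstellensatz}
Let $\mathscr F_k$ be the envelope of the free algebra on $k$ generators, i.e., the algebra of free $C^\infty$-functions described in \cite{ArEnv,ArFin}. Its elements can be evaluated at tuples in $\mathrm T_p^k$. If $A$ is the quotient of the free algebra by an ideal $J$, then $\wh A=\mathscr F_k/\overline J$. Applying Theorem~\ref{Whit}(B) to the zero ideal, we get the following description of~$\wh A$.

\begin{co}
Suppose that $A$ is Noetherian. A free $C^\infty$-function belongs to $\overline J$ if and only if it vanishes at every tuple of real upper triangular matrices at which $J$ vanishes.
\end{co}

\begin{exm}\label{free}
Parts (A) and (B) of Theorem~\ref{Whit} fail for the free algebra on two generators. Let it act on $\R\oplus C[0,1]\oplus\R$ by
$$
x(\alpha,f,\beta):=(0,\,s\mapsto sf(s),\,0),\qquad y(\alpha,f,\beta):=\Bigl(\int_0^1f,\ \beta\cdot1,\ 0\Bigr).
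$$
Then $I^3$ and $y^3$ act as zero and $x$ is of polynomial growth. By Lemma~\ref{crit}, the representation extends to $\mathscr F_2$. Its kernel $J$ is a closed ideal that does not contain $y^2$ but contains
$$
y\,g(x)^2y-\Bigl(\int_0^1g^2\Bigr)y^2
$$
for every real polynomial $g$. In a finite-dimensional representation of $\mathscr F_2/J$ we have $g(x)=0$ for some $g\ne0$, and therefore $y^2=0$.
\end{exm}

\section{Flatness and localization}\label{s:Malg}

\begin{thm}\label{Malg}
For a finitely generated Noetherian algebra $A$ the following conditions are equivalent.

\emph{(1)}~$A$ is stable.

\emph{(2)}~The functor $M\mapsto\wh M$ is exact on finite modules.

\emph{(3)}~$\wh A$ is flat as a right $A$-module, and $\wh AZ$ is closed in $\wh A^{\,m}$ for every $m$ and every submodule $Z\subset A^m$.

\noindent If they hold, then $\wh M=\wh A\otimes_AM$ for every finite module~$M$.
\end{thm}

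\subsection*{Topologies on submodules}
Quotients of stable algebras are clearly stable. The main step of the proof is the case when $I$ is nilpotent. We begin with an algebraic consequence of stability.

\begin{lm}\label{real}
Let $R$ be stable, $a\in\R^k$, $w\in\CC\setminus\R$, and let $\rho_i$ be right multiplication by $x_i$ on $G_s$. Then there is $h\in S[z]$ such that $h(\lambda,\rho_i)=0$ and $h(a,w)\ne0$.
\end{lm}
\begin{proof}
Let $\fn$ be the two-sided ideal generated by all $x_l-a_l$; it contains~$I$. Then $H:=I^s/\fn I^s=G_s/\fn G_s$ is a two-sided ideal of $R':=R/\fn I^s$. As a left module, it is a finite direct sum of one-dimensional modules $H_\nu$. Choose a left ideal $Z_\nu$ of $R'$ maximal among those whose intersection with $H$ is the sum of the summands other than $H_\nu$. By stability, each $R'/Z_\nu$ is triangular. So $V:=\bigoplus_\nu R'/Z_\nu$ is triangular and $H\cap\Ann V=0$.

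The characteristic polynomial $g$ of $x_i$ on $V$ has only real roots, and $Hg(x_i)\subset H\cap\Ann V=0$. Thus $g(\rho_i)G_s\subset\sum_l(\lambda_l-a_l)G_s$. By the Cayley--Hamilton theorem, $\rho_i$ is annihilated by a polynomial
$$
h=g(z)^e+c_1(\lambda)g(z)^{e-1}+\dots+c_e(\lambda)
$$
with $c_1(a)=\dots=c_e(a)=0$. Then $h(a,w)=g(w)^e\ne0$.
\end{proof}

\begin{lm}\label{nilp}
Let $R$ be stable with $I^n=0$ and let $M'\subset M$ be finite modules. Then the canonical topology of $M$ induces the canonical topology of~$M'$.
\end{lm}
\begin{proof}
Suppose first that $IM'=0$. Take $N=k$ and make $M'$ an $R[t]$-module by letting $t_l$ act as $x_l$. Choose an $R[t]$-submodule $Z\subset C\otimes M$ maximal among those whose intersection with $C\otimes M'$ is the kernel of the action map $C\otimes M'\to M'$. Then $M'$ is an essential submodule of
$$
W:=(C\otimes M)/Z,
$$
and the inclusion $M'\to W$ extends to the $R$-linear map $M\to W$, $v\mapsto1\otimes v$. By Lemma~\ref{ess}(C), applied to $R[t]$, the module $W$ is finite over $C$. Hence so is the algebra $D:=R[t]/\Ann W\subset\End_CW$.

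We verify the assumption of Proposition~\ref{fin}(B). Suppose that $\chi\colon D\to\CC$ is a homomorphism with $a:=\chi(t)\in\R^k$ and $w:=\chi(x_i)\notin\R$. For $s<n$ take $h_s=\sum_jh_{sj}(\lambda)z^j$ as in Lemma~\ref{real}. By Lemma~\ref{ess}(B), $W_{s+1}/W_s$ embeds in
$$
\Hom_{R[t]}(C\otimes G_s,W_1)=\Hom_R(G_s,W_1).
$$
On this space, $t_l$ and $\lambda_l$ act through $W_1$, and $x_i$ acts as the operator $\rho_i^*$ of composition with $\rho_i$. These operators commute, $h_s(\lambda,\rho_i^*)=0$, and each $t_l-\lambda_l$ is nilpotent by Lemma~\ref{ess}(A). Hence $h_s(t,x_i)$ acts as the nilpotent operator
$$
\sum_j\bigl(h_{sj}(t)-h_{sj}(\lambda)\bigr)(\rho_i^*)^j .
$$
It follows that a power of $\prod_{s<n}h_s(t,x_i)$ annihilates $W$, i.e., is zero in~$D$. But $\chi$ does not vanish on this element, a contradiction.

Thus $\wh W=\cE\otimes_CW$. By Theorem~\ref{class}(B), the map $\wh{M'}=\cE\otimes_CM'\to\wh W$ is topologically injective. Since it factors through $\wh M$, the first case is proved.

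In general, we use induction on the least $s$ with $I^sM'=0$. Put $M'':=IM'$. All the topologies are given by countably many seminorms, so it suffices to consider a sequence $v_\nu\in M'$ tending to $0$ in $M$. By the first case, applied to $M'/M''\subset M/M''$, it tends to $0$ in $M'/M''$. So there are $v''_\nu\in M''$ such that $v_\nu-v''_\nu\to0$ in $M'$. Then $v''_\nu\to0$ in $M$ and hence, by induction, in $M''$. Therefore $v_\nu\to0$ in~$M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Malg}]
(1)$\Rightarrow$(2). Let $M'\subset M$ be finite modules. For spaces with countably many seminorms, completion takes the sequence formed by a subspace, the space and the quotient to an exact sequence. So it suffices to show that every standard seminorm on $M'$ is continuous in the topology induced from~$M$.

Let the seminorm come from $\varphi\colon A\to B\in\PG$. Its kernel is a submodule. Dividing $M'$ and $M$ by it, we may assume that $M'$ is an $A$-submodule of a Banach $B$-module. In particular, $I^nM'=0$ for some~$n$. Let $\fp\supset I$ be a prime ideal that is the annihilator of some $v\in M'$. The closure of $\varphi(\fp)$ also annihilates $v$, so $A/\fp$ embeds in $B/\overline{\varphi(\fp)}\in\PG$. An element of $A/\fp$ killed by all real characters lies in the radical of this algebra. It is therefore nilpotent and hence zero.

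Now Lemma~\ref{bdd} applies. Since $I^d$ annihilates every triangular module of dimension at most $d$, we get $M'\cap I^dM=0$ for some $d$. It remains to apply Lemma~\ref{nilp} to the $A/I^d$-modules $M'\subset M/I^dM$.

(2)$\Leftrightarrow$(3). For $M=A^m/Z$ the map $\wh A\otimes_AM\to\wh M$ is bijective exactly when $\wh AZ$ is closed. So (3) implies (2). Conversely, under (2) both functors are right exact and agree on finite free modules. Hence they agree on all finite modules, and (3) follows.

(2)$\Rightarrow$(1). Let $V$ be a one-dimensional essential submodule of a finite module $M$. By (2), $V=\wh V$ embeds in $\wh M$. By Theorem~\ref{Whit}(A), some module map from $\wh M$ to a triangular module is non-zero on $V$. Its composition with $M\to\wh M$ is injective because $V$ is essential. So $M$ is triangular.
\end{proof}

\begin{co}\label{form}
Let $A$ be stable and let $A=A_0\supset A_1\supset\cdots$ be left ideals such that $IA_s\subset A_{s+1}$ and every homomorphism $A\to B\in\PG$ vanishes on some $A_s$; for example, $A_s=I^s$. Then the left ideals $\wh AA_s$ are closed and
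$$
\wh A\cong\varprojlim\wh A/\wh AA_s,\qquad \wh AA_s/\wh AA_{s+1}\cong C^\infty(\R^k)\otimes_SA_s/A_{s+1}.
$$
\end{co}
\begin{proof}
By Theorem~\ref{Malg}, $\wh AA_s$ is closed and the quotient is the envelope of $A_s/A_{s+1}$. The first isomorphism holds since $\wh A$ is complete and each defining seminorm vanishes on some $\wh AA_s$.
\end{proof}

\subsection*{Taylor localization}
Suppose that $A$ has a resolution $A\otimes V_\bullet\otimes A\to A$ by free bimodules, where the spaces $V_j$ are finite dimensional. This holds, for example, when $A\otimes A^{\mathrm{op}}$ is Noetherian.

\begin{thm}\label{local}
If $A$ is stable and has such a resolution, then the complex
$$
\cdots\to\wh A\ptn V_1\ptn\wh A\to\wh A\ptn V_0\ptn\wh A\to\wh A\to0
$$
is exact. In other words, $A\to\wh A$ is a localization in the sense of Taylor, or a weak homological epimorphism.
\end{thm}

We do not assert that the complex splits. For the proof we need a lemma. Recall that $u\in A$ is \emph{normal} if $uA=Au$.

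\begin{lm}\label{normal}
Let $A$ be a finitely generated Noetherian algebra.

\emph{(A)}~Let $u$ be normal and let $M$ be a finite module with a one-dimensional essential submodule annihilated by $u$. If the kernel of $u$ on $M$ is triangular, then so is~$M$.

\emph{(B)}~If $A$ is stable, then so is $A[t]$.
\end{lm}
\begin{proof}
(A)~The kernel $K_j$ and the image of $u^j$ on $M$ are submodules. For large $j$ we have $K_j=K_{2j}$, so $K_j\cap u^jM=0$ and hence $M=K_j$. The element $u$ induces injective linear maps $K_{j+1}/K_j\to K_j/K_{j-1}$ under which preimages of submodules are submodules. Pulling back a complete flag of submodules of $K_1$, we see that all these quotients are triangular.

(B)~It suffices to treat one variable. Let $M$ be a finite $A[t]$-module with a one-dimensional essential submodule $V$, on which $t$ acts as $a\in\R$. The kernel of $t-a$ is a finite $A$-module in which $V$ is essential, so it is triangular. Now apply~(A).
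\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
For a Fr\'echet $\wh A$-module $E$ denote by $\mathcal K(E)$ the complex $\wh A\ptn V_\bullet\ptn E\to E\to0$. Since $\wh A$ is nuclear, the functor $\wh A\ptn(-)$ is exact on Fr\'echet spaces. It also commutes with countable products. So $\mathcal K$ has both properties.

Let $G$ be a finite module with $IG=0$. Take $N=k$ and let $t_l$ act on $G$ as $x_l$. The resolution of $A$ splits over $A$ on the right, so
\begin{equation}\label{resG}
A\otimes V_\bullet\otimes G\to G\to0
\end{equation}
is exact. It is a complex of finite $A[t]$-modules, with $t$ acting on the factor $G$. By Lemma~\ref{normal}(B) and Theorem~\ref{Malg}, it remains exact after taking envelopes over $A[t]$. Using a finite presentation of $G$ over $C$ and Corollary~\ref{Fre}, we see that the envelope of $A\otimes G$ is $\wh A\ptn\wh G$. The envelopes of $G$ over $A$ and $A[t]$ coincide, since both algebras act through their common quotient $A/I$. Thus the envelope of \eqref{resG} is $\mathcal K(\wh G)$, and this complex is exact.

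By Theorem~\ref{Malg}, $E_n:=\wh{A/I^n}$ is an iterated extension of $\wh G_0,\dots,\wh G_{n-1}$. Hence $\mathcal K(E_n)$ is exact. Since $\wh A=\varprojlim E_n$ and the linking maps are surjective, there is an exact sequence $0\to\wh A\to\prod E_n\to\prod E_n\to0$. Therefore $\mathcal K(\wh A)$ is exact.
\end{proof}

\section{Examples of stable algebras}\label{s:ex}

A sequence $u_1,\dots,u_r$ is \emph{normalizing} if each $u_j$ is normal modulo the ideal generated by the preceding elements.

\begin{pr}\label{poly}
Let $A$ be a finitely generated Noetherian algebra. Suppose that the kernel of every real character contains a normalizing sequence $u_1,\dots,u_r$ such that $A/(u_1,\dots,u_r)$ is commutative. Then $A$ is stable.
\end{pr}
\begin{proof}
Let $M$ be a finite module with a one-dimensional essential submodule $V$ of character $\chi$. Appending the elements $x_l-\chi(x_l)$, we may assume that the sequence generates $\Ker\chi$. We use induction on its length. If the length is $0$, then $A=\R$ and $M=V$. Otherwise the kernel of $u_1$ on $M$ is triangular by the induction hypothesis for $A/(u_1)$, and Lemma~\ref{normal}(A) applies.
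\end{proof}

\subsection*{Universal enveloping algebras}
A finite-dimensional real Lie algebra $\fg$ is \emph{triangular} if its adjoint module is triangular. In this case the envelope of $U(\fg)$ is the algebra $C^\infty_\fg$ of \cite{ArOld}.

\begin{co}
The envelope of $U(\fg)$ is flat over $U(\fg)$ if and only if $\fg$ is triangular. In this case $U(\fg)$ is stable and $U(\fg)\to C^\infty_\fg$ is a localization.
\end{co}
\begin{proof}
If $\fg$ is triangular, then a basis of $[\fg,\fg]$ adapted to a complete flag of ideals of $\fg$ is a normalizing sequence. So Proposition~\ref{poly} and Theorems~\ref{Malg} and~\ref{local} apply. Conversely, $U(\fg)$ is a domain and its envelope is non-zero. So flatness implies that $U(\fg)$ embeds in the envelope. Then $\fg$ is triangular by \cite[Theorem 3.21]{ArEnv}, according to which the enveloping map factors through the enveloping algebra of a triangular quotient of~$\fg$.
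\end{proof}

\subsection*{Quantum matrices and the quantum groups $SL_q(n,\R)$}
Let $q\in\R\setminus\{0,\pm1\}$ and $n\ge2$. The algebra $\mathcal M$ of quantum matrices has generators $x_{ij}$, $1\le i,j\le n$, and relations
\begin{gather*}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{mj}=qx_{mj}x_{ij},\\
x_{il}x_{mj}=x_{mj}x_{il},\qquad [x_{ij},x_{ml}]=(q-q^{-1})x_{il}x_{mj}
\end{gather*}
for $i<m$ and $j<l$. It is an iterated Ore extension. The element $\det_q=\sum_w(-q)^{\ell(w)}x_{1w(1)}\cdots x_{nw(n)}$ is central, and $\mathcal R(SL_q(n,\R)):=\mathcal M/(\det_q-1)$; see \cite{BG02}. For $n=2$, Part~(B) below is \cite[Theorem 3.17]{ArEnv}.

\begin{thm}
\emph{(A)}~The algebras $\mathcal M$ and $A:=\mathcal R(SL_q(n,\R))$ are stable, and their envelopes are flat localizations.

\emph{(B)}~The ordered calculus gives an isomorphism of Fr\'echet spaces
$$
C^\infty\bigl((\R^\times)^{n-1}\bigr)\ptn\R[[x_{ij}:i\ne j]]\cong\wh A .
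$$
\end{thm}
\begin{proof}
(A)~Let $\chi$ be a character of $\mathcal M$. By the relations, the positions $(i,j)$ with $\chi(x_{ij})\ne0$ form a chain that increases strictly in both coordinates. So they lie on a lattice path from $(1,1)$ to $(n,n)$ that goes down and to the right. List the generators above the path in order of decreasing $j-i$, and then those below it in order of decreasing $i-j$. This is a normalizing sequence in $\Ker\chi$. Indeed, when a listed generator occurs on the left of the last relation, the right-hand side contains an earlier one.

Modulo this sequence the remaining generators commute up to non-zero scalars, since $(i,l)$ and $(m,j)$ cannot both lie on the path. So we may append those of them that are killed by $\chi$. The others commute, and Proposition~\ref{poly} shows that $\mathcal M$ is stable. Hence so is its quotient $A$. Theorem~\ref{local} applies to both algebras since $\mathcal M\otimes\mathcal M^{\mathrm{op}}$ is Noetherian.

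(B)~Order the generators so that the diagonal ones come first. The ordered monomials form a basis of $\mathcal M$. (This is true for any order, because the right-hand side of the last relation has lower degree when $\deg x_{ij}=ij$.) Give $x_{ij}$ the weight $|i-j|$ and let $\mathcal M_s$ be the span of the words of weight at least $s$. Since
$$
|i-l|+|m-j|\ge|i-j|+|m-l|\qquad(i<m,\ j<l),
$$
reordering never lowers the weight. Thus $\mathcal M_s/\mathcal M_{s+1}$ is free over $\mathcal M/\mathcal M_1=\R[x_{11},\dots,x_{nn}]$. A basis is formed by the ordered monomials $x^\beta$ of weight $s$ in the off-diagonal generators.

The element $\det_q-1$ acts on these quotients as $x_{11}\cdots x_{nn}-1$, hence injectively. So, if $A_s$ is the image of $\mathcal M_s$, then $A_s/A_{s+1}$ is free with the same basis over
$$
A/A_1=\R[x_{11},\dots,x_{nn}]/(x_{11}\cdots x_{nn}-1).
$$
The envelope of this algebra is $C^\infty((\R^\times)^{n-1})$.

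For a character of $A$ the chain considered in (A) has length $n$, because $\det_q=1$. So it is the diagonal. Therefore every homomorphism $A\to B\in\PG$ takes the $x_{ii}$ to invertible elements and $A_1$ into $\Rad B$. Since $A_{s(n-1)}\subset A_1^s$, Corollary~\ref{form} applies. By \cite[Proposition 3.4]{ArEnv}, each $x_{ii}$ has a $C^\infty(\R^\times)$-calculus in $\wh A$. Multiplying these for $i=1,\dots,n-1$, we get an ordered calculus $\Psi\colon C^\infty((\R^\times)^{n-1})\to\wh A$. The map $(f_\beta)\mapsto\sum_\beta\Psi(f_\beta)x^\beta$ is continuous, preserves the filtrations and, by Corollary~\ref{form}, is bijective on their successive quotients. Both filtrations are complete and separated, so the map is bijective. It remains to use the open mapping theorem.
\end{proof}

\section{Sheaves of non-commutative $C^\infty$-functions}\label{s:sh}

In this section $A$ is any finitely generated Noetherian algebra and $X\subset\R^k$ is its set of characters. For $A\to B\in\PG$ with dense range, the characters of $B$ form a compact set $\Sp B\subset X$. For an open $U\subset X$ let $C^\infty_A(U)$ be the Hausdorff completion of $A$ with respect to the seminorms coming from those $B$ with $\Sp B\subset U$. Thus $C_A^\infty(X)=\wh A$, and every such $B$ admits a multiplicative functional calculus $C^\infty_A(U)\to B$.

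Put $\fn_\chi:=\Ker\chi$ and
$$
\Gamma:=\{(\chi,\psi)\in X\times X:\ \chi=\psi\ \text{ or }\ I\ne\fn_\chi I+I\fn_\psi\}.
$$
This is the union of the diagonal and the set of real points in the support of the finite $S\otimes S$-module $I/I^2$. So $\Gamma$ is closed. For each $\chi$ there are only finitely many $\psi$ with $(\chi,\psi)\in\Gamma$, because $I/\fn_\chi I$ is finite dimensional.

\begin{df}
A \emph{cluster} is a non-empty finite subset of $X$ that is connected as a subgraph of the undirected graph with edge set $\Gamma$. Denote by $\Omega$ the set of clusters and by $\Omega(U)$ the set of clusters contained in $U$. We endow $\Omega$ with the topology whose base consists of the sets $\Omega(U)$ with $U$ open.
\end{df}

Note that $\Omega(U)\cap\Omega(U')=\Omega(U\cap U')$ and that $\Omega(U)$ determines~$U$.

\begin{thm}\label{sheaf}
If $\Omega(U)=\bigcup_\alpha\Omega(U_\alpha)$, then $C^\infty_A(U)\to\prod_\alpha C^\infty_A(U_\alpha)$ is a topological isomorphism onto the algebra of families $(f_\alpha)$ that agree in all $C^\infty_A(U_\alpha\cap U_\beta)$. Hence $\Omega(U)\mapsto C^\infty_A(U)$ extends to a sheaf on $\Omega$ of projective limits of Banach algebras of polynomial growth, with algebra of global sections~$\wh A$.
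\end{thm}

For the proof we need substitutes for cut-off functions. Given $\chi\in X$ and $\varepsilon>0$, take $h\in C^\infty(\R)$ with $h(0)=1$ and support in $(-\varepsilon^2,\varepsilon^2)$. Put
$$
u_{\chi,\varepsilon}:=h\Bigl(\sum_l(x_l-\chi(x_l))^2\Bigr)\in\wh A .
$$
Then $\chi(u_{\chi,\varepsilon})=1$, and $u_{\chi,\varepsilon}$ annihilates every triangular module whose support misses the open $\varepsilon$-ball about~$\chi$.

For a compact $K\subset X$ and $n\in\mathbb N$ let $\mathcal T(K,n)$ be the class of triangular modules $V$ with $\supp V\subset K$ and $I^nV=0$. Let $J_{K,n}\subset\wh A$ be their common annihilator.

\begin{lm}\label{lim}
$C^\infty_A(U)=\varprojlim\wh A/J_{K,n}$, where $K$ runs over the compact subsets of $U$ and $n$ over~$\mathbb N$.
\end{lm}
\begin{proof}
The topology of $\wh A/J_{K,n}$ is given by the continuous homomorphisms $\varphi\colon\wh A\to B\in\PG$ with dense range that vanish on $J_{K,n}$. For such $\varphi$ we have $\Sp B\subset K$, since $u_{\chi,\varepsilon}\in J_{K,n}$ for $\chi\notin K$ and small~$\varepsilon$.

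Conversely, let $\Sp B\subset K$ and $(\Rad B)^n=0$. By Theorem~\ref{Whit}(B), $\Ker\varphi$ is the common annihilator of a family of triangular modules $V$. They satisfy $I^nV=0$. For $\chi\notin K$ and small $\varepsilon$ we have $\varphi(u_{\chi,\varepsilon})\in\Rad B$. Hence $u_{\chi,\varepsilon}^nV=0$ and $\chi\notin\supp V$. So $V\in\mathcal T(K,n)$ and $J_{K,n}\subset\Ker\varphi$. Thus both sides are completions of $A$ with respect to the same seminorms.
\end{proof}

\begin{lm}\label{chain}
Let $V$ be triangular with $I^nV=0$. If $e_\chi\bar Ae_\psi\ne0$, then there are $\chi=\chi_0,\chi_1,\dots,\chi_n=\psi$ in $\supp V$ with $(\chi_{j-1},\chi_j)\in\Gamma$ for all~$j$.
\end{lm}
\begin{proof}
We have $e_\chi\bar G_se_\psi\ne0$ for some $s<n$. If $s=0$, then $\chi=\psi$. Otherwise $\bar G_s$ is spanned by products of $s$ elements of $\bar G_1$. So there are $\chi=\chi_0,\dots,\chi_s=\psi$ with $e_{\chi_{j-1}}\bar G_1e_{\chi_j}\ne0$. Each of these spaces is a quotient bimodule of $I/I^2$ on which $\fn_{\chi_{j-1}}$ acts nilpotently from the left and $\fn_{\chi_j}$ from the right. Hence $(\chi_{j-1},\chi_j)\in\Gamma$. Finally, repeat the last term of the chain to make its length~$n$.
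\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaf}]
By Lemma~\ref{lim}, an element of $C^\infty_A(U)$ acts on all triangular modules $V$ supported in $U$ and is determined by these actions. By Lemma~\ref{chain}, the sum of the $e_\chi$ over a connected component of $\supp V$ is central in $\bar A$. So $V$ is a direct sum of submodules supported on these components, and each component lies in some $U_\alpha$. This proves injectivity. It also shows that a compatible family $(f_\alpha)$ defines an operator $f_V$ on every such $V$. These operators commute with quotient maps, and $f_V$ is the action of $f_\alpha$ whenever $\supp V\subset U_\alpha$.

Fix a compact $K\subset U$ and $n\in\mathbb N$. It suffices to find an element of $\wh A/J_{K,n}$ that acts as $f_V$ on every $V\in\mathcal T(K,n)$ and depends continuously on $(f_\alpha)$. Indeed, such elements are unique, and so by Lemma~\ref{lim} they define the required element of $C^\infty_A(U)$.

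Let $\Lambda\subset K\times K$ be the set of pairs $(\chi_0,\chi_n)$ joined by a chain $\chi_0,\dots,\chi_n$ in $K$ with $(\chi_{j-1},\chi_j)\in\Gamma$. It is compact, and $\Lambda(\chi):=\{\psi:(\chi,\psi)\in\Lambda\}$ is a cluster for each $\chi\in K$. Choose $\alpha$ with $\Lambda(\chi)\subset U_\alpha$ and a compact neighbourhood $K'\subset U_\alpha$ of $\Lambda(\chi)$. By the compactness of $\Lambda$, there is $\varepsilon>0$ such that $\Lambda(\chi')\subset K'$ for all $\chi'\in K$ with $|\chi'-\chi|<\varepsilon$. Put $u:=u_{\chi,\varepsilon}$.

For $V\in\mathcal T(K,n)$ let $V':=\sum_{\psi\notin K'}\bar Ae_\psi V$. Then $V/V'\in\mathcal T(K',n)$. By Lemma~\ref{chain}, $e_{\chi'}V'=0$ whenever $|\chi'-\chi|<\varepsilon$, and hence $uV'=0$. It follows that $uJ_{K',n}\subset J_{K,n}$. So left multiplication by $u$ induces a continuous map
$$
C^\infty_A(U_\alpha)\to\wh A/J_{K',n}\to\wh A/J_{K,n},\qquad f_\alpha\mapsto uf_\alpha .
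$$
If $g\in\wh A$ represents $f_\alpha$ modulo $J_{K',n}$, then $(f_V-g)V\subset V'$. Therefore $uf_\alpha$ acts on $V$ as $uf_V$.

By compactness, finitely many such elements $u_1,\dots,u_r$, with indices $\alpha_1,\dots,\alpha_r$, have no common zero on $K$. The values of $w:=\sum_ju_j^2$ on $K$ form a compact subset of $(0,\infty)$. Take $h\in C^\infty(\R)$ with $h(s)=1/s$ near this set. Then $h(w)w$ acts as the identity on every $V\in\mathcal T(K,n)$. Hence
$$
\sum_{j=1}^rh(w)\,u_j\,(u_jf_{\alpha_j})\in\wh A/J_{K,n}
$$
acts as $f_V$ and depends continuously on $(f_\alpha)$.
\end{proof}

\begin{exm}
Let $A=U(\fg)$. The space $I/(\fn_\chi I+I\fn_\psi)$ is spanned by the image of $[\fg,\fg]$, and $\ad x$ acts on it as $\chi(x)-\psi(x)$. So $(\chi,\psi)\in\Gamma$ only if $\chi-\psi$ is zero or a weight of $\fg$ on $[\fg,\fg]$. For nilpotent $\fg$ we get $\Omega=X$, the space used in \cite{ArOld}. For the algebra with $[e_1,e_2]=e_2$ the clusters are the sets $\{r,r+1,\dots,r+m\}$, and $\Omega$ is the non-Hausdorff space introduced in \cite{Ar22}. Theorem~\ref{sheaf} provides a sheaf with global sections $C^\infty_\fg$ for every triangular~$\fg$.
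\end{exm}

\begin{thebibliography}{99}

\bibitem{An92} A.\,Z. Anan'in, \emph{Representability of Noetherian finitely generated algebras}, Arch. Math. \textbf{59} (1992), 1--5.

\bibitem{ArOld} O.\,Yu. Aristov, \emph{Functions of class $C^\infty$ in non-commuting variables in the context of triangular Lie algebras}, Izv. Math. \textbf{86} (2022); arXiv:2103.06143.

\bibitem{Ar22} O.\,Yu. Aristov, \emph{Sheaves of noncommutative smooth and holomorphic functions associated with the non-Abelian two-dimensional Lie algebra}, Math. Notes \textbf{112} (2022); arXiv:2108.13078.

\bibitem{ArEnv} O.\,Yu. Aristov, \emph{Envelopes in the class of Banach algebras of polynomial growth and $C^\infty$-functions of a finite number of free variables}, arXiv:2401.10199.

\bibitem{ArHE} O.\,Yu. Aristov, \emph{The Arens--Michael envelope of a solvable Lie algebra is a homological epimorphism}, arXiv:2404.19433.

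\bibitem{ArFin} O.\,Yu. Aristov, \emph{Finitely $C^\infty$-generated associative and Hopf algebras}, arXiv:2408.11333.

\bibitem{BG02} K.\,A. Brown, K.\,R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

\bibitem{Do10} A. Dosi, \emph{Formally-radical functions in elements of a nilpotent Lie algebra and noncommutative localizations}, Algebra Colloq. \textbf{17} (2010).

\bibitem{Do25} A. Dosi, \emph{Noncommutative localizations of a contractive quantum plane}, arXiv:2509.23539.

\bibitem{GW} K.\,R. Goodearl, R.\,B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{KS22} D. Kazhdan, M. Solleveld, \emph{A comparison of Hochschild homology in algebraic and smooth settings}, arXiv:2202.06573.

\bibitem{LN00} K.\,B. Laursen, M.\,M. Neumann, \emph{An introduction to local spectral theory}, Clarendon Press, 2000.

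\bibitem{Ma66} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{Mat68} J.\,N. Mather, \emph{Stability of $C^\infty$ mappings. I. The division theorem}, Ann. of Math. \textbf{87} (1968), 89--104.

\bibitem{Ta72} J.\,L. Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. \textbf{9} (1972), 183--252.

\bibitem{Tou72} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Wh48} H. Whitney, \emph{On ideals of differentiable functions}, Amer. J. Math. \textbf{70} (1948), 635--658.

\end{thebibliography}

\end{document}
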